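\documentclass[10pt]{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{hyperref}
\usepackage[margin=1.4in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\B}{\tilde{\mathfrak{B}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{THM}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
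\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{QUEST}{Question}

\begin{document}
\title{Toric vector bundles, convexity in buildings and global generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaveh and Manon showed that nefness and global generation of a toric vector bundle $\E$ are two different convexity properties of its piecewise linear map to a building. We measure the difference. Let the base be a complete toric variety of dimension $d$, or a non-complete one of dimension $d+1$ whose fan has convex support. If $\E$ is nef and $\lambda$ is a partition with $\ell$ rows, then $S_\lambda\E\otimes(\det\E)^t$ is globally generated and has no higher cohomology for $t\geq\min(\ell,d-1)$. Over this class of varieties the bound is optimal for both conclusions, for every $\lambda$ and $d$. In particular, in any rank, $\E$ is nef if and only if $\E^{\otimes m}\otimes(\det\E)^{d-1}$ is globally generated for all $m$. We also identify nefness with geodesic convexity in the building, and determine the bundles whose valuations take values in polytopes.
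\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
This paper has two aims: (1) to express nefness of a toric vector bundle through the geodesics of a building, and (2) to measure how far a nef toric vector bundle can be from being globally generated.

We work over an algebraically closed field $\kk$ of characteristic $0$. Let $N\cong\Z^n$ and $M$ be dual lattices, let $\Sigma$ be a fan in $N_\R$ whose support $C$ is convex and $n$-dimensional, and let $X=X_\Sigma$. We put
$$d=n \ \text{ if $\Sigma$ is complete}, \qquad d=n-1 \ \text{ otherwise},$$
and assume $d\geq1$. Thus $d$ bounds the fiber dimension of the proper map $X\to\Spec\Gamma(X,\OO_X)$. Let $\E$ be a toric vector bundle of rank $r$ on $X$, with fiber $E$ over the identity of the torus. Its Klyachko filtrations \cite{Klyachko} form a piecewise linear map $\Phi:C\to\B(E)$ to the space of valuations on $E$, which is the cone over the Tits building of $\mathrm{GL}(E)$; see \cite{Payne, KM}.

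A toric line bundle is nef exactly when it is globally generated. In higher rank the two notions separate. For complete $\Sigma$, Kaveh and Manon \cite[Theorem 1]{KM}, building on \cite{HMP, DJS}, showed that $\E$ is nef if and only if $\Phi$ is \emph{buildingwise convex}, and globally generated if and only if $\Phi$ is \emph{fanwise convex}. Our results strengthen this theorem by relating its two halves.

\smallskip
\noindent\textbf{Nef toric vector bundles as convex maps.}
Two valuations $v,w$ lie in a common apartment. We write $[v,w]_s$, $0\leq s\leq1$, for the segment joining them there.

\begin{THM}[Criteria for nefness]\label{th-nef}
The following are equivalent.
\begin{itemize}
\item[(a)] $\E$ is nef.
\item[(b)] $\Phi((1-s)x+sy)\leq[\Phi(x),\Phi(y)]_s$ for all $x,y\in C$ and $0\leq s\leq1$. Equivalently, the upper graph of $\Phi$ is geodesically convex.
\item[(c)] The piecewise linear valuation of the dual bundle $\E^\vee$ takes values in concave functions.
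\item[(d)] $\E^{\otimes m}\otimes(\det\E)^{d-1}$ is globally generated for every $m\geq0$.
\end{itemize}
If $n\geq2$, they are also equivalent to:
\begin{itemize}
\item[(e)] $\Phi$ is a limit of piecewise linear maps that are fanwise convex locally on $C\setminus\{0\}$.
\end{itemize}
\end{THM}

Part (b) confirms the expectation in \cite[Section 2.2]{KM}. Part (c) answers a question from the introduction of \cite{KM}: on a complete toric variety, the valuations with values in polytopes come exactly from the duals of nef bundles. These two parts are elementary, and the substance lies in (d) and (e). A different, microlocal, criterion for nefness was given by Treumann \cite{Treumann}.

\smallskip
\noindent\textbf{Global generation and vanishing for nef bundles.}
Let $\lambda$ be a partition with $\ell(\lambda)$ nonzero parts, and let $S_\lambda$ be its Schur functor. We allow rational powers of the determinant. A statement about $S_\lambda\E\otimes(\det\E)^t$ then refers to its pull-backs under those toric Frobenius maps $F_q$ that clear the denominator of $t$.

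\begin{THM}[Twisting by the determinant]\label{th-twist}
Let $\E$ be nef, let $\LL$ be a nef toric line bundle, and let
$$t\geq\min(\ell(\lambda),\,d-1).$$
Then $S_\lambda\E\otimes(\det\E)^t\otimes\LL$ is globally generated and its higher cohomology vanishes.
\end{THM}

For example, on a complete toric surface a single factor $\det\E$ makes every tensor power of a nef bundle globally generated and acyclic.

Some twist is needed. Hering, Musta\c{t}\u{a} and Payne gave ample toric bundles that are not globally generated or have higher cohomology, and asked for stronger vanishing theorems in the equivariant setting \cite[Section 4]{HMP}. Further examples are in \cite{DJS, Nodland}. The closest positive results are these. On a smooth projective toric $n$-fold, Laface \cite{Laface} proved that $\omega_X\otimes\Sym^m\E\otimes\det\E$ is globally generated if $\E$ is ample and $m+r>n$; see also \cite{FM}. On any projective manifold, Demailly \cite{Demailly} proved that $\omega_X\otimes S_\lambda\E\otimes(\det\E)^{\ell(\lambda)}$ is acyclic for ample $\E$; see also \cite{Manivel}. The range $t\geq\ell(\lambda)$ of Theorem \ref{th-twist} can be derived from Demailly's theorem by Frobenius pull-back. For all tensor powers at once, that route gives the exponent $r-1$. What is new in Theorem \ref{th-twist} is the exponent $d-1$, which depends on neither $\lambda$ nor the rank.

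\smallskip
\noindent\textbf{Optimality of the exponent.}
Both terms of the minimum are sharp.

\begin{THM}[Optimality]\label{th-optimal}
Fix $\lambda$, $d$ and a rational number $0\leq t<\min(\ell(\lambda),d-1)$. There are ample toric vector bundles $\E$ for which $S_\lambda\E\otimes(\det\E)^t$:
\begin{itemize}
\item[(1)] has nonzero $H^1$, on a smooth projective toric variety of dimension $d$;
\item[(2)] is not globally generated, on a smooth toric variety of dimension $d+1$ that is projective over $\mathbb{A}^1$;
\item[(3)] is not globally generated, on a smooth projective toric variety of dimension $d+1$, and also on a smooth projective toric surface if $d=2$.
\end{itemize}
\end{THM}

In particular, $S_\lambda\E\otimes(\det\E)^t$ is globally generated for all nef toric bundles on all complete toric varieties if and only if $t\geq\ell(\lambda)$.

One case remains open when only complete varieties of a fixed dimension $n$ are allowed. The threshold for vanishing is then exactly $\min(\ell(\lambda),n-1)$. So is the threshold for global generation if $n\leq2$ or $n\geq\ell(\lambda)+2$. For $3\leq n\leq\ell(\lambda)+1$ we show only that it lies between $n-2$ and $n-1$.

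\begin{QUEST}
For nef $\E$ on a complete toric variety of dimension $n\geq3$, is $\E^{\otimes m}\otimes(\det\E)^{n-2}$ always globally generated?
\end{QUEST}

\bigskip
\noindent\textbf{Notation.}
\begin{itemize}
\item $x\cdot y$ and $|x|$ are the standard inner product and norm on $N_\R=\R^n$. Elements of $M_\R$ are viewed as linear functions on $N_\R$.
\item $U_\sigma$ is the affine chart of a cone $\sigma$, and $F_q$ is the toric morphism given by multiplication by $q$ on $N$.
\item Piecewise linear functions and maps are homogeneous and \emph{rational}: some positive multiple is integral. We refine fans freely.
\item $\LL_\phi$ is the line bundle of an integral piecewise linear function $\phi$. Signs are as in \cite{KM}, so $\LL_\phi$ is nef if and only if $\phi$ is convex \cite[Chapter 6]{CLS}.
\item A bundle $\E$ is \emph{nef} if $\OO(1)$ has nonnegative degree on every complete curve in the bundle $\PP(\E)$ of rank one quotients.
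\end{itemize}

\section{Preliminaries}
\subsection{Valuations and geodesics}
A valuation on $E$ is a function $v:E\to\R\cup\{\infty\}$, finite exactly on the nonzero vectors, whose superlevel sets are subspaces. Valuations are ordered pointwise. For $\xi\in E^*$ put
$$v^\circ(\xi)=\max\{v(e)\mid\xi(e)\neq0\},\qquad v^\circ(0)=-\infty.$$
Then $-v^\circ$ is the dual valuation on $E^*$. We have $v(e)\geq a$ if and only if $v^\circ(\xi)\geq a$ whenever $\xi(e)\neq0$. Hence $v\leq w$ if and only if $v^\circ\leq w^\circ$.

A finite list of pairs $(e_j,a_j)\in E\times\R$, with the $e_j$ spanning $E$, \emph{generates} the valuation $v$ whose superlevel set at $a$ is spanned by the $e_j$ with $a_j\geq a$. It satisfies
\begin{equation}\label{equ-list}
v^\circ(\xi)=\max\{a_j\mid\xi(e_j)\neq0\}.
\end{equation}
A basis of maximal total weight chosen from the list is adapted to $v$. We denote its total weight by $\det v$. A valuation $v$ induces valuations $S_\lambda v$ on the spaces $S_\lambda E$. The operations $S_\lambda$ and $\det$ preserve order.

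Any two valuations $v,w$ have a common adapted basis $e_1,\ldots,e_r$. Let $[v,w]_s$ be generated by the pairs $(e_i,(1-s)v(e_i)+sw(e_i))$.

\begin{lemma}\label{lem-geodesic}
A valuation $v'$ satisfies $v'\leq[v,w]_s$ if and only if $v'^\circ\leq(1-s)v^\circ+sw^\circ$ on $E^*\setminus\{0\}$. In particular, $[v,w]_s$ is independent of the basis and increasing in $v$ and $w$.
\end{lemma}
\begin{proof}
By \eqref{equ-list} we have $[v,w]_s^\circ\leq(1-s)v^\circ+sw^\circ$, with equality on the dual basis vectors $e_i^*$. This proves ``only if''. Conversely, the inequality gives $v'^\circ(e_i^*)\leq[v,w]_s^\circ(e_i^*)$. Therefore
$v'^\circ(\xi)\leq\max\{v'^\circ(e_i^*)\mid\xi(e_i)\neq0\}\leq[v,w]_s^\circ(\xi)$ for every $\xi$.
\end{proof}

\subsection{Piecewise linear maps, sections and cohomology}
A map $\Phi:C\to\B(E)$ is piecewise linear on $\Sigma$ if each maximal cone $\sigma$ has a \emph{frame}. By this we mean pairs $(e_i,u_i)\in E\times M_\Q$, with the $e_i$ a basis, such that the pairs $(e_i,u_i(x))$ generate $\Phi(x)$ for all $x\in\sigma$. Integral maps correspond to toric vector bundles \cite[Section 2.1]{KM}, and
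$$\Gamma(U_\sigma,\E)_u=\{e\in E\mid\Phi(x)(e)\geq u(x)\text{ for all }x\in\sigma\}.$$
It suffices to test this inequality on the rays of $\sigma$. The maps $q\Phi$, $\Phi+\phi$ and $S_\lambda\Phi$ correspond to $F_q^*\E$, $\E\otimes\LL_\phi$ and $S_\lambda\E$, and the function $\det\Phi$ corresponds to $\det\E$. For $0\neq\xi\in E^*$ put
$$h_\xi(x)=\Phi(x)^\circ(\xi).$$
Then $\xi\mapsto-h_\xi$ is the piecewise linear valuation of $\E^\vee$ in the sense of \cite[Section 3]{KM}.

\begin{definition}[Fanwise convexity]
We call $\Phi$ \emph{fanwise convex on $U\subset C$} if there are finitely many pairs $(e_j,u_j)\in E\times M_\Q$ such that
\begin{equation}\label{equ-fanwise}
h_\xi(x)=\max\{u_j(x)\mid\xi(e_j)\neq0\}\qquad\text{for all }x\in U\text{ and all }\xi\neq0.
\end{equation}
When $U=C$ we omit it. We call $\Phi$ \emph{locally fanwise convex} if it is fanwise convex on a neighborhood in $C$ of each nonzero point.
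\end{definition}

These properties do not change when $\Phi$ is scaled or the fan is refined. The next lemma, a form of \cite[Theorem 1.2]{DJS} and \cite[Theorem 1(2)]{KM}, shows that the definition agrees with that of \cite{KM}.

\begin{lemma}\label{lem-fanwise}
Let $\Phi$ be integral and let $U$ be a union of maximal cones. The following are equivalent.
\begin{itemize}
\item[(i)] $\Phi$ is fanwise convex on $U$.
\item[(ii)] Each maximal cone in $U$ has a frame with $\Phi(x)(e_i)\geq u_i(x)$ for all $x\in U$.
\item[(iii)] The restriction of $\E$ to the union of the corresponding charts is globally generated.
\end{itemize}
\end{lemma}
\begin{proof}
The degeneracy locus of $r$ homogeneous sections is closed and invariant. So such sections trivialize $\E$ on $U_\sigma$ as soon as they span the fiber at the fixed point. This gives (ii) $\Leftrightarrow$ (iii). The union of the frames in (ii) satisfies \eqref{equ-fanwise}.

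Assume (i). Then $\Phi(x)(e_j)\geq u_j(x)$ on $U$. At a general point of a maximal cone $\sigma\subset U$, choose a basis of maximal weight among the $e_j$. Its functions $u_j$ are the characters of $\E$ on $\sigma$, so it consists of sections. Their wedge product has weight $\det\Phi|_\sigma$ and is therefore nowhere zero on $U_\sigma$. This gives (ii).
\end{proof}

For a piecewise linear map $\Theta$, let $H^i(\Theta)$ be the weight zero part of the $i$-th cohomology of the bundle of $q\Theta$, where $q\Theta$ is integral. It is computed by the \v{C}ech complex with terms $\{e\mid\Theta(x)(e)\geq0\text{ on }\sigma\}$, so it is independent of $q$. It is unchanged by refinement \cite[Theorem 9.2.5]{CLS}, and it is functorial for inequalities $\Theta\leq\Theta'$. The other weight spaces are the groups $H^i(\Theta-u)$.

\begin{lemma}[Passing to the limit]\label{lem-limit}
Let $\Theta$ be a piecewise linear map.
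\begin{itemize}
\item[(1)] Suppose that for every $\epsilon>0$ there is a piecewise linear $\Theta'$ with $\Theta\leq\Theta'\leq\Theta+\epsilon|x|$ and $H^i(\Theta')=0$. Then $H^i(\Theta)=0$.
\item[(2)] Let $\psi$ be a piecewise linear function. If $\Theta+\epsilon\psi$ is fanwise convex for arbitrarily small $\epsilon>0$, then so is $\Theta$.
\end{itemize}
\end{lemma}
\begin{proof}
Work on a simplicial fan on whose cones the given data are linear. At each ray generator, $\Theta$ takes only finitely many values.

(1) Choose $\psi\geq|x|$ linear on the cones. For small $\epsilon$, the maps $\Theta$ and $\Theta+\epsilon\psi$ have the same \v{C}ech complex. So $H^i(\Theta)\to H^i(\Theta+\epsilon\psi)$ is an isomorphism. It factors through $H^i(\Theta')=0$.

(2) Let $\psi_\sigma$ be the linear piece of $\psi$ on a maximal cone $\sigma$. Lemma \ref{lem-fanwise} gives a frame $(e_i,u_i)$ of $\Theta$ on $\sigma$ with $\Theta(x)(e_i)\geq u_i(x)-\epsilon(\psi-\psi_\sigma)(x)$ on $C$. The multiset of the $u_i$ is independent of $\epsilon$. For small $\epsilon$ this forces $\Theta(x)(e_i)\geq u_i(x)$ on all rays, hence on $C$.
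\end{proof}

\section{Nef toric vector bundles as convex maps}
\subsection{Geodesic convexity}
We call $\Phi$ \emph{convex} if all the functions $h_\xi$ are convex. This is condition (c) of Theorem \ref{th-nef}.

\begin{proposition}\label{prop-convex}
Conditions \textup{(b)} and \textup{(c)} of Theorem \ref{th-nef} are equivalent. They hold if $\E$ is nef, and they imply that $\det\Phi$ is convex.
\end{proposition}
\begin{proof}
By Lemma \ref{lem-geodesic}, the inequality in (b) says that every $h_\xi$ is convex. Since $[v,w]_s$ is increasing in $v$ and $w$, it also says that $\{(x,v)\mid v\geq\Phi(x)\}$ contains the segment joining any two of its points. The function $\det$ is increasing and is affine on segments, so (b) makes $\det\Phi$ convex.

Let $\E$ be nef and $\xi\neq0$. Refine the fan so that $h_\xi$ is linear on its cones. In a frame on a maximal cone we then have $u_i\leq h_\xi$ whenever $\xi(e_i)\neq0$, with equality for one such $i$. So $\xi$ defines a surjection from the pull-back of $\E$ onto $\LL_{h_\xi}$. This line bundle is therefore nef, and $h_\xi$ is convex.
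\end{proof}

\begin{remark}
The passage to the dual in (c) is essential. For the tangent bundle of $\PP^2$, the function $\mathfrak{v}(\mathbf{v}_1)$ computed in \cite[Section 3.3]{KM} equals $1$ at both $\pm\mathbf{v}_1$. It is therefore not concave, contrary to what is stated there.
\end{remark}

\subsection{Approximation by locally fanwise convex maps}
A convex map need not have a supporting linear map along a given cone. It does have one up to triangular terms; see \eqref{equ-triangular} below. This extends the observation behind the nonvanishing theorem of \cite[Section 5]{HMP}. We patch these partial supports at $r$ different scales, in the spirit of Richberg's patching of plurisubharmonic functions \cite{Richberg}.

\begin{theorem}[Approximation]\label{th-approx}
Let $\Phi$ be convex and $\epsilon>0$. There is a locally fanwise convex piecewise linear map $\Psi:C\to\B(E)$ with $\Phi\leq\Psi\leq\Phi+\epsilon|x|$.
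\end{theorem}
\begin{proof}
Refine $\Sigma$ and order the frame $(e_{\sigma,k},u_{\sigma,k})$ of each maximal cone so that $u_{\sigma,1}\geq\cdots\geq u_{\sigma,r}$ on $\sigma$. For $\xi\neq0$, let $k(\sigma,\xi)$ be the least $k$ with $\xi(e_{\sigma,k})\neq0$. Since $h_\xi$ is convex and $\sigma$ has nonempty interior,
\begin{equation}\label{equ-triangular}
h_\xi\geq u_{\sigma,k(\sigma,\xi)}\ \text{ on $C$, with equality on $\sigma$.}
\end{equation}
Let $L$ be a common Lipschitz constant of the $u_{\sigma,k}$, and hence of the $h_\xi$. Fix a rational $\delta$ with $0<2\delta\leq\epsilon$. Choose positive rationals
$$1>\varrho_1>c_1>\varrho_2>c_2>\cdots>\varrho_r>c_r>\gamma$$
in this order, each small enough in terms of the previous ones, so that for all $k$ and all $j<k$:
\begin{align}
2L\varrho_k+c_k&\leq\delta,\label{equ-A}\\
(\delta+c_k)(1-\varrho_k^2/2)&<\delta\leq(\delta+c_k)(1-\gamma^2/2),\label{equ-B}\\
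2L\varrho_k&<(c_j-c_k)/2.\label{equ-C}
\end{align}

Let $S$ be the set of unit vectors in $C$. For each maximal cone $\sigma$, choose a finite $\gamma$-dense set of rational points $p$ in the interior of $\sigma$ and on $S$. For such a point and $1\leq k\leq r$, define a \emph{term} $(p,k)$ with vector $e_{p,k}=e_{\sigma,k}$ and linear function
$$f_{p,k}(x)=u_{\sigma,k}(x)+(\delta+c_k)\,p\cdot x.$$
On $S$ we have $p\cdot x=1-|x-p|^2/2$. Call the term \emph{active} at $x\in S$ if $|x-p|\leq\varrho_k$, and put
$$H_\xi(x)=\max\{f_{p,k}(x)\mid(p,k)\text{ is active at $x$ and }\xi(e_{p,k})\neq0\}.$$

We first show that
\begin{equation}\label{equ-sandwich}
h_\xi+\delta\leq H_\xi\leq h_\xi+2\delta\quad\text{on }S.
\end{equation}
For $x\in\sigma\cap S$, take a chosen point $p\in\sigma$ within distance $\gamma$, and take $k=k(\sigma,\xi)$. Then \eqref{equ-triangular} and \eqref{equ-B} give the lower bound. If $\xi(e_{p,k})\neq0$ and $p\in\sigma$, then $u_{\sigma,k}(p)\leq h_\xi(p)$. So $f_{p,k}\leq h_\xi+2L\varrho_k+\delta+c_k$ wherever the term is active, and \eqref{equ-A} gives the upper bound. In particular, the active terms at $x$ generate a valuation $\Psi(x)$ with $\Psi(x)^\circ(\xi)=H_\xi(x)$. We extend $\Psi$ homogeneously to $C$.

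Next we show that a term never attains the maximum on the boundary of its region of activity. Suppose that $p\in\sigma$, $|x-p|=\varrho_k$ and $\xi(e_{p,k})\neq0$. Put $j=k(\sigma,\xi)$, so that $j\leq k$. If $j=k$, then \eqref{equ-triangular}, \eqref{equ-B} and \eqref{equ-sandwich} give
$$f_{p,k}(x)<h_\xi(x)+\delta\leq H_\xi(x).$$
If $j<k$, then $(p,j)$ is active at $x$ and $u_{\sigma,j}(p)\geq u_{\sigma,k}(p)$. So \eqref{equ-C} gives
$$H_\xi(x)-f_{p,k}(x)\geq f_{p,j}(x)-f_{p,k}(x)\geq-2L\varrho_k+(c_j-c_k)/2>0.$$

Only finitely many sets of terms have the form $\{(p,k)\mid\xi(e_{p,k})\neq0\}$. Hence, on a neighborhood of any $x_0\in S$, the map $\Psi$ is generated by the fixed set of terms with $|x_0-p|<\varrho_k$. This proves local fanwise convexity, and continuity of the $H_\xi$.

Finally, cut $C$ into chambers by the hyperplanes on which two distinct functions $f_{p,k}$ agree. On an open chamber these functions are totally ordered, and by continuity each $H_\xi$ equals a single one of them. So the flag of $\Psi(x)$ is constant there and its values are linear. Thus $\Psi$ is piecewise linear.
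\end{proof}

\section{Global generation and vanishing}
\subsection{Globally generated bundles}
Let $Z$ be a smooth variety that is projective over an affine variety. Call a line bundle $B$ on $Z$ \emph{adjoint} if $B\sim_\Q K_Z+A+\Delta$, where $A$ is an ample $\Q$-divisor and $\Delta$ has simple normal crossing support and coefficients in $[0,1)$. The Kawamata--Viehweg theorem \cite[Theorem 1-2-3]{KMM} says that adjoint line bundles have no higher cohomology. An adjoint bundle remains adjoint after tensoring with a nef line bundle.

The following lemma combines Demailly's theorem, derived as in \cite[after Theorem 2.6]{LN}, with Serre's method of splitting off trivial subbundles.

\begin{lemma}\label{lem-gg}
Let $\dim Z=m\geq1$, let $\G$ be a globally generated vector bundle on $Z$, and let $B$ be adjoint. If $c\geq\min(\ell(\lambda),m-1)$ is an integer, then
$$H^i(Z,S_\lambda\G\otimes(\det\G)^c\otimes B)=0\qquad\text{for }i>0.$$
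\end{lemma}
\begin{proof}
Suppose first that $c\geq\ell=\ell(\lambda)$. Absorbing powers of $\det\G$ into $B$, we may assume $c=\ell\geq1$. Let $\pi:P=\PP(\G^{\oplus\ell})\to Z$, with tautological class $H$, and let $g$ be the rank of $\G$. Then
$$|\lambda|H+\pi^*(\ell\det\G+B)\sim_\Q K_P+\big((|\lambda|+\ell g)H+\pi^*A\big)+\pi^*\Delta.$$
This is adjoint, because $H$ is nef and $\pi$-ample. Hence $\Sym^{|\lambda|}(\G^{\oplus\ell})\otimes(\det\G)^\ell\otimes B$ has no higher cohomology. The bundle $S_\lambda\G$ is a direct summand of $\Sym^{|\lambda|}(\G^{\oplus\ell})$.

Suppose now that $c\geq m-1$. If $g>m$, general sections give an exact sequence
$$0\to\OO_Z^{\oplus(g-m)}\to\G\to\G'\to0$$
with $\G'$ globally generated of rank $m$ and $\det\G'=\det\G$. Then $S_\lambda\G$ has a filtration whose quotients are sums of Schur powers of $\G'$. So we may assume $g\leq m$. Every nonzero Schur power of $\G$ now has the form $S_\mu\G\otimes(\det\G)^k$ with $k\geq0$ and $\ell(\mu)\leq m-1$, and the first case applies.
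\end{proof}

\subsection{From local to global}
The next lemma is the reason that local fanwise convexity suffices.

\begin{lemma}\label{lem-local}
Suppose $\Sigma$ is not complete, so that $n=d+1$. Let $\Psi$ be locally fanwise convex, let $\phi$ be a convex piecewise linear function, and put $c=\min(\ell(\lambda),d-1)$. Then $H^i(S_\lambda\Psi+c\det\Psi+\phi)=0$ for $i>0$.
\end{lemma}
\begin{proof}
Cut the fan by many hyperplanes and then resolve it by star subdivisions. We may thus assume that $X$ is smooth and projective over $\Spec R$, where $R=\kk[C^\vee\cap M]$, and that $\Psi$ and $\phi$ are linear on cones. By compactness of the unit sphere, we may also assume that $\Psi$ is fanwise convex on the star of every ray. Scale $\Psi$ and $\phi$ by a common factor to make them integral. By Lemma \ref{lem-fanwise}, the bundle $\G$ of $\Psi$ is globally generated on each invariant prime divisor $D_j$. These divisors are smooth of dimension $d$. Put $\V=S_\lambda\G\otimes(\det\G)^c\otimes\LL_\phi$.

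Since $C\neq N_\R$, there is a nonzero $u\in C^\vee\cap M$. Let $G=\operatorname{div}\chi^u=\sum g_jD_j$, so that $g_j\geq0$. Choose an ample $\Q$-divisor $A=\sum a_jD_j$ with $0<a_j<1$. Perturbing the $a_j$, we may assume that for each $s\in[0,1]$ at most one of the numbers $a_j-sg_j$ is an integer. As $s$ goes from $0$ to $1$, the divisor $\lfloor A-sG\rfloor$ then goes from $0$ to $-G$, losing one prime divisor at a time.

Consider a value $s$ at which $D=D_k$ is lost, and put $B=\lfloor A-sG\rfloor$. Since $K_X=-\sum D_j$ and $G\sim0$,
$$B\sim_\Q K_X+D+A+\sum_{j\neq k}\big(1-\{a_j-sg_j\}\big)D_j.$$
The coefficients in the last sum lie in $(0,1)$, so $B|_D$ is adjoint. By Lemma \ref{lem-gg}, $\V(B)|_D$ has no higher cohomology. Hence $H^i(X,\V(B-D))\to H^i(X,\V(B))$ is surjective for $i>0$.

Composing these surjections, we find that multiplication by $\chi^u$ is surjective on $H^i(X,\V)$. A lattice point in the interior of $C$ defines a nonnegative grading of $R$ in which $\chi^u$ has positive degree. The graded $R$-module $H^i(X,\V)$ is finitely generated, so it is zero.
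\end{proof}

\subsection{Proofs of Theorems \ref{th-nef} and \ref{th-twist}}
By Proposition \ref{prop-convex} and Lemma \ref{lem-fanwise}, Theorem \ref{th-twist} is a consequence of the following statement.

\begin{theorem}\label{th-main}
Let $\Phi$ be convex, let $\phi$ be a convex piecewise linear function, and let $t\geq\min(\ell(\lambda),d-1)$ be rational. Then $\Theta=S_\lambda\Phi+t\det\Phi+\phi$ is fanwise convex, and $H^i(\Theta)=0$ for $i>0$.
\end{theorem}
\begin{proof}
We start with vanishing. If $\Sigma$ is complete, pull everything back to $X\times\mathbb{A}^1$. This changes neither $d$ nor $H^i(\Theta)$, so we may assume that $\Sigma$ is not complete. Since $\det\Phi$ is convex, we may absorb a multiple of it into $\phi$ and assume $t=\min(\ell(\lambda),d-1)$.

Take $\Psi$ from Theorem \ref{th-approx} and put $\Theta'=S_\lambda\Psi+t\det\Psi+\phi$. Then
$$\Theta\leq\Theta'\leq\Theta+(|\lambda|+tr)\,\epsilon|x|,$$
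and $H^i(\Theta')=0$ by Lemma \ref{lem-local}. Lemma \ref{lem-limit}(1) gives $H^i(\Theta)=0$.

For fanwise convexity, refine the fan so that $X$ has a very ample line bundle $\LL_\psi$. Let $q\Theta$ be integral. Apply the vanishing just proved with $\phi+(j\psi-u)/q$ in place of $\phi$, for all $j\geq0$ and $u\in M$. It shows that the bundle of $q\Theta+j\psi$ has no higher cohomology. The bundle of $q\Theta+n\psi$ is therefore $0$-regular over $\Spec\Gamma(X,\OO_X)$. By Mumford's theorem \cite[Section 1.8]{Lazarsfeld} it is globally generated. So $\Theta+(n/q)\psi$ is fanwise convex for arbitrarily large $q$, and Lemma \ref{lem-limit}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-nef}]
Proposition \ref{prop-convex} gives (a) $\Rightarrow$ (b) $\Leftrightarrow$ (c). Theorem \ref{th-main} gives (c) $\Rightarrow$ (d), since $\E^{\otimes m}$ is a sum of Schur powers. If (d) holds, then $\OO(m)\otimes\pi^*(\det\E)^{d-1}$ is globally generated on $\pi:\PP(\E)\to X$ for every $m$. Dividing its class by $m$ and letting $m\to\infty$ gives (a).

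In (e), convergence means that the functions $h_\xi$ converge uniformly on the unit vectors of $C$. Theorem \ref{th-approx} gives (c) $\Rightarrow$ (e). For a locally fanwise convex map, the $h_\xi$ are locally convex away from $0$. If $n\geq2$, a general segment avoids $0$, so they are convex. Convexity passes to limits, which gives (e) $\Rightarrow$ (c).
\end{proof}

\section{Optimality of the exponent}
\subsection{Reduction to exterior powers}
Put $m=\min(\ell(\lambda),d-1)$, so that $0\leq t<m$. The diagram of $\lambda$ contains a column of length $m$. Hence $\Wedge^m\E$ is a direct summand of $S_\lambda(\E\oplus\OO^{\oplus\ell(\lambda)})$, and adding trivial summands does not change the determinant. We can raise the dimension by taking a product with a projective space. We can make the base smooth, and projective over $\Spec\Gamma(X,\OO_X)$, by refining the fan. Finally, let $\psi\geq0$ be ample. By Lemma \ref{lem-limit}, each failure listed in Theorem \ref{th-optimal} persists for $\Phi+\epsilon\psi$ with $\epsilon$ small, and an integral multiple of this map gives an ample bundle.

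It therefore suffices to take $S_\lambda=\Wedge^m$ and $d=m+1$, and to find convex maps $\Phi$ with the required properties.

\begin{proof}[Proof of Theorem \ref{th-optimal}(1)]
We use Frobenius pull-backs of the tangent bundle, as in Fujino's example in \cite[Section 4]{HMP}. On $\PP^{m+1}$ let $\E=F_q^*(T_{\PP^{m+1}}(-1))$, with $qt\in\Z$. This bundle is globally generated, and
$$\Wedge^m\E\otimes(\det\E)^t=F_q^*\Omega^1\otimes\OO(q(2+t)).$$
By the Euler sequence, its $H^1$ is the part of degree $q(2+t)$ of $\kk[x_0,\ldots,x_{m+1}]/(x_0^q,\ldots,x_{m+1}^q)$. This is nonzero as soon as $q(m-t)\geq m+2$.
\end{proof}

\subsection{A family of convex maps}
Suppose we are given a finite set $J$, a map $y:J\to\{\pm1\}^m$, rational linear functions $w_j$ $(j\in J)$ and $u_1,\ldots,u_m$, and a convex piecewise linear function $g$. Assume that
\begin{equation}\label{equ-compatible}
u_a\leq\max(g,w_i,w_j)\qquad\text{whenever }y_a(i)\neq y_a(j).
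\end{equation}
Let $E$ have basis $f_j$ $(j\in J)$, $e_1,\ldots,e_m$, and put $\one=\sum_jf_j$. For $i\in J$, let $\Phi_i(x)$ be generated by the pairs
$$(f_j,w_j(x))\ \ (j\in J),\qquad(\one,g(x)),\qquad(e_a-y_a(i)\one,\,u_a(x))\ \ (1\leq a\leq m).$$
Define $\Phi(x)=\Phi_i(x)$, where $i$ minimizes $w_i(x)$. We also put
$$\delta=\max(0,\,g-\min_jw_j),\qquad u=\sum_au_a,\qquad\zeta_j=f_j^*+\sum_ay_a(j)e_a^*,\qquad\omega=e_1^*\wedge\cdots\wedge e_m^*.$$

\begin{lemma}\label{lem-family}
The map $\Phi$ is well defined, piecewise linear and convex. Moreover, for $i\neq j$,
$$\det\Phi=\sum_jw_j+u+\delta,\qquad h_{f_i^*-f_j^*}=\max(w_i,w_j),\qquad h_{\zeta_j}=\max(g,w_j).$$
\end{lemma}
\begin{proof}
If $\xi(\one)=0$, then $\Phi_i(x)^\circ(\xi)$ does not depend on $i$. If $\xi(\one)\neq0$, fix $j$ with $\xi(f_j)\neq0$, and let $i$ minimize $w_i(x)$. The maxima \eqref{equ-list} computing $\Phi_i(x)^\circ(\xi)$ and $\Phi_j(x)^\circ(\xi)$ both contain $g(x)$ and $w_j(x)$. They differ only in terms $u_a(x)$ with $y_a(i)\neq y_a(j)$. By \eqref{equ-compatible}, these terms are at most $\max(g(x),w_j(x))$, so the two maxima agree.

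In both cases $h_\xi(x)=\Phi_j(x)^\circ(\xi)$ for one $j$ that does not depend on $x$. So $h_\xi$ is a maximum of convex functions, and the last two formulas follow. The map is linear on any cone where $g$ is linear and all the given functions are totally ordered. A basis of maximal weight in the generating list omits just one vector, the lightest among $\one$ and the $f_j$. This gives the determinant.
\end{proof}

Call a subspace $Z\subset E^*$ \emph{unstable} if there is a point $x\in C$ such that
$$m\,h_\xi(x)+t\,\delta(x)<u(x)\qquad\text{for all nonzero }\xi\in Z.$$
It is enough to check the inequality on a spanning set of $Z$.

\begin{lemma}\label{lem-obstruction}
Suppose that $\delta$ vanishes on a nonempty open subset of $C$, and that $\omega$ lies in a sum of spaces $\Wedge^mZ$ with each $Z$ unstable. Then $\Wedge^m\Phi+t\det\Phi$ is not fanwise convex.
\end{lemma}
\begin{proof}
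Up to a linear function, this map is $\Theta=\Wedge^m\Phi+t\delta$. For $\beta\in\Wedge^mE^*$ write $H_\beta(x)=\Theta(x)^\circ(\beta)$. Computing in the basis of maximal weight just described, we get $H_\omega=u+t\delta$. This equals $u$ on an open set.

If \eqref{equ-fanwise} held for $\Theta$, one of its pairs would therefore be $(\mathbf{e},u)$ with $\mathbf{e}\in\Wedge^mE$ and $\omega(\mathbf{e})\neq0$. Then $H_\beta\geq u$ everywhere whenever $\beta(\mathbf{e})\neq0$. But for $Z$ unstable and $\beta\in\Wedge^mZ$, we have $H_\beta(x)<u(x)$ at some point. So $\mathbf{e}$ is annihilated by all these $\beta$, and hence by $\omega$. This is a contradiction.
\end{proof}

\begin{example}[Surfaces]\label{ex-surface}
Let $m=1$, $J=\{1,2\}$, $y(1)=1$ and $y(2)=-1$. Let $w_1,w_2$ be the coordinates on $\R^2$, and take $g=0$ and $u_1=\eta(w_1+w_2)$ with $0<2\eta<1-t$. Then \eqref{equ-compatible} holds, and $\delta=0$ on the positive quadrant. The lines spanned by $\zeta_1$, $\zeta_2$ and $f_1^*-f_2^*$ are unstable, as one sees at $(0,1)$, $(1,0)$ and $(-1,-1)$ respectively. Since $2\omega=\zeta_1-\zeta_2-(f_1^*-f_2^*)$, Lemma \ref{lem-obstruction} applies. This proves the assertion about surfaces in Theorem \ref{th-optimal}(3).
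\end{example}

\subsection{A folded sphere}
For general $m$, the two-element set $J$ of Example \ref{ex-surface} is replaced by the vertex set of a triangulated $(m-1)$-sphere. The sphere is folded so that \eqref{equ-compatible} can be met in dimension $m+2$.

\begin{proof}[Proof of Theorem \ref{th-optimal}(2) and (3)]
Fix a rational $\epsilon>0$ with $t(1+\epsilon)<m$.

\smallskip
\emph{Step 1: folding.} Put $\kappa=1/(4m^2)$ and consider the injective map
$$\Pi:\R^m\to\R^m,\qquad\Pi(\theta)=(\theta_1,\ \theta_1^2+\kappa\theta_2,\ \ldots,\ \theta_{m-1}^2+\kappa\theta_m).$$
Let $z=(z_0,\ldots,z_{m-1})$ be the coordinates on the target. Define affine functions
$$b_a=z_a-\tfrac1{2m}\quad(1\leq a<m),\qquad b_m=\tfrac12-\sum_{a<m}b_a.$$
On the unit sphere, $b_a(\Pi(\theta))$ differs from $\theta_a^2-\frac1{2m}$ by at most $\frac1{4m}$. In particular, it is negative where $\theta_a=0$.

Let $Y_a^\pm$ be the images under $\Pi$ of the closed hemispheres $\pm\theta_a\geq0$. They meet only in $\{b_a<0\}$. So the function $D_a(z)=\max_\pm\dist(z,Y_a^\pm)$ is positive on $\{b_a\geq0\}$, and it grows like $|z|$. Hence there is a rational $\eta>0$ with
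\begin{equation}\label{equ-eta}
\eta\,b_a(z)<\frac{\epsilon}{1+\epsilon}\,D_a(z)^2\qquad\text{for all $z$ and all $a$.}
\end{equation}

Choose an oriented triangulation $K$ of the unit sphere with rational vertices $\theta(j)$, $j\in J$, and put $p_j=\Pi(\theta(j))$. For $m=1$, $K$ is the difference of two points. Take $K$ so fine that any two vertices $i,j$ of a simplex satisfy
\begin{equation}\label{equ-mesh}
|\theta(i)-\theta(j)|<1/\sqrt m,\qquad m\,|p_i-p_j|^2<\eta/2.
\end{equation}
Let $y_a(j)=1$ if $\theta_a(j)\geq0$, and $y_a(j)=-1$ otherwise.

\smallskip
\emph{Step 2: the functions.} Write the points of $N_\R=\R^{m+2}$ as $x=(z,s,\nu)$. For $p\in\R^m$ put
$$l_p(x)=s+2\,p\cdot z-|p|^2\nu.$$
On the hyperplane $\nu=1$ we have $l_p=\tau-|z-p|^2$, where $\tau=s+|z|^2$. Let $w_j=-l_{p_j}$, and let $u_a$ be the linear function that equals $\eta b_a(z)$ on $\nu=1$. Then $u=\eta\nu/2$.

Suppose $y_a(i)\neq y_a(j)$. We claim that for every $x\neq0$ there is a $p$ with
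\begin{equation}\label{equ-strict}
u_a(x)<\max(\epsilon\,l_p(x),w_i(x),w_j(x)).
\end{equation}
If $\nu>0$, scale to $\nu=1$ and take $p=z$. The right side is then at least
$$\max(\epsilon\tau,\,D_a(z)^2-\tau)\geq\frac\epsilon{1+\epsilon}D_a(z)^2,$$
and \eqref{equ-eta} applies. If $\nu<0$, or if $\nu=0$ and $z\neq0$, then $l_p(x)$ is unbounded above as $p$ varies. If $x=(0,s,0)$, then \eqref{equ-strict} reads $0<\max(\epsilon s,-s)$. This proves the claim.

The inequality \eqref{equ-strict} is strict and the unit sphere of $N_\R$ is compact. So a finite set $P$ of rational points $p$ suffices for all $x,a,i,j$. Then \eqref{equ-compatible} holds with $g=\epsilon\max_{p\in P}l_p$, and Lemma \ref{lem-family} gives a convex map $\Phi$. Where $\nu=1$ and $\tau\leq0$, we have $g\leq0\leq w_j$ for all $j$. So $\delta$ vanishes on a nonempty open cone in $\{\nu>0\}$.

\smallskip
\emph{Step 3: unstable subspaces.} Let $Z_\infty$ be the span of all the $f_i^*-f_j^*$. At $x=(0,1,0)$ we have $w_j=-1$, $\delta=1+\epsilon$ and $u=0$. Since $t(1+\epsilon)<m$, the space $Z_\infty$ is unstable.

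For a maximal simplex $\alpha$ of $K$, let $Z_\alpha$ be the span of the $\zeta_i$ and the $f_i^*-f_{i'}^*$ with $i,i'\in\alpha$. Fix $j\in\alpha$ and take $x=(p_j,-|p_j|^2,1)$. There $g\leq0$, $\delta=0$, $w_i=|p_i-p_j|^2$ and $u=\eta/2$. By \eqref{equ-mesh} and Lemma \ref{lem-family}, the space $Z_\alpha$ is unstable.

\smallskip
\emph{Step 4: the relation.} For a map $\gamma:J\to E^*$ put
$$\vol(\gamma)=\sum_{[j_1,\ldots,j_m]}\gamma(j_1)\wedge\cdots\wedge\gamma(j_m),$$
where the sum runs over the oriented maximal simplices of $K$. We use the identity
$$\sum_{i=0}^m(-1)^i\,\xi_0\wedge\cdots\wedge\widehat{\xi_i}\wedge\cdots\wedge\xi_m=(\xi_1-\xi_0)\wedge\cdots\wedge(\xi_m-\xi_0).$$
It expresses the sum over the boundary of an $m$-chain through wedge products of edge vectors of its simplices.

Let $\gamma_0(j)=-f_j^*$ and $\gamma_1(j)=\zeta_j-f_j^*=\sum_ay_a(j)e_a^*$. Apply the identity to the cone over $K$, with $K$ mapped by $\gamma_0$ and the apex sent to one of the points $\gamma_0(j)$. This gives $\vol(\gamma_0)\in\Wedge^mZ_\infty$. Next apply it to the standard triangulation of the prism $K\times[0,1]$, with the two ends mapped by $\gamma_0$ and $\gamma_1$. All edge vectors over a simplex $\alpha$ lie in $Z_\alpha$. Hence
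$$\vol(\gamma_1)\in\Wedge^mZ_\infty+\sum_\alpha\Wedge^mZ_\alpha.$$

It remains to compute $\vol(\gamma_1)$. Every unit vector has a coordinate of absolute value at least $1/\sqrt m$. So by \eqref{equ-mesh}, on each simplex some coordinate $\theta_a$ has constant nonzero sign. The piecewise affine extension of $y$ therefore maps $K$ to the boundary of the cube $[-1,1]^m$, and the straight line homotopy from this map to the inclusion of $K$ avoids $0$. The map thus has degree one, and
$$\vol(\gamma_1)=\sum_{[j_1,\ldots,j_m]}\det\big(y(j_1),\ldots,y(j_m)\big)\,\omega=m!\,2^m\,\omega.$$

By Lemma \ref{lem-obstruction}, the map $\Wedge^m\Phi+t\det\Phi$ is not fanwise convex on $\R^{m+2}$. Together with Example \ref{ex-surface}, this proves (3). The open cone of Step 2 and the points of Step 3 all lie in the half-space $\nu\geq0$, so the same conclusion holds on that half-space. A fan with this support defines a toric variety of dimension $m+2=d+1$ that is proper over $\mathbb{A}^1$. This proves (2).
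\end{proof}

\begin{thebibliography}{KMM}

\bibitem[CLS]{CLS} D. Cox, J. Little, H. Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, American Mathematical Society, 2011.

\bibitem[Dem]{Demailly} J.-P. Demailly, \emph{Vanishing theorems for tensor powers of an ample vector bundle}, Invent. Math. 91 (1988), 203--220.

\bibitem[DJS]{DJS} S. Di Rocco, K. Jabbusch, G. G. Smith, \emph{Toric vector bundles and parliaments of polytopes}, Trans. Amer. Math. Soc. 370 (2018), 7715--7741.

\bibitem[FM]{FM} M. Fulger, T. Murayama, \emph{Seshadri constants for vector bundles}, J. Pure Appl. Algebra 225 (2021), 106559.

\bibitem[HMP]{HMP} M. Hering, M. Musta\c{t}\u{a}, S. Payne, \emph{Positivity properties of toric vector bundles}, Ann. Inst. Fourier 60 (2010), 607--640.

\bibitem[KM]{KM} K. Kaveh, C. Manon, \emph{Toric vector bundles, valuations and tropical geometry}, arXiv:2304.11211.

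\bibitem[KMM]{KMM} Y. Kawamata, K. Matsuda, K. Matsuki, \emph{Introduction to the minimal model problem}, Adv. Stud. Pure Math. 10 (1987), 283--360.

\bibitem[Kly]{Klyachko} A. Klyachko, \emph{Equivariant bundles on toral varieties}, Math. USSR-Izv. 35 (1990), 337--375.

\bibitem[Laf]{Laface} A. Laface, \emph{Fujita freeness for projectivized toric vector bundles}, arXiv:2608.28438.

\bibitem[LN]{LN} F. Laytimi, W. Nahm, \emph{A generalization of Le Potier's vanishing theorem}, arXiv:math/0210010.

\bibitem[Laz]{Lazarsfeld} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Man]{Manivel} L. Manivel, \emph{Vanishing theorems for ample vector bundles}, Invent. Math. 127 (1997), 401--416.

\bibitem[N{\o}d]{Nodland} B. I. U. N{\o}dland, \emph{Some positivity results for toric vector bundles}, arXiv:2002.00604.

\bibitem[Pay]{Payne} S. Payne, \emph{Toric vector bundles, branched covers of fans, and the resolution property}, J. Algebraic Geom. 18 (2009), 1--36.

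\bibitem[Ric]{Richberg} R. Richberg, \emph{Stetige streng pseudokonvexe Funktionen}, Math. Ann. 175 (1968), 257--286.

\bibitem[Tre]{Treumann} D. Treumann, \emph{Morse theory and toric vector bundles}, arXiv:1010.4071.

\end{thebibliography}

\end{document}
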